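\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{maincor}{\textsc{Corollary}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spfl}{sf}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Instability of excited states\\ of\\ the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

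\begin{document}
\maketitle

\begin{abstract}
The ground state of the focusing logarithmic Schr\"odinger equation is a Gaussian, called the Gausson, and it is orbitally stable. In dimension at least two there are infinitely many other standing waves, whose stability has remained undecided.

We settle this question for real standing waves in the plane. Every one of them, other than the Gausson, has an exponentially growing mode and is orbitally unstable. No symmetry, nondegeneracy or energy bound is assumed. In higher dimensions we reach the same conclusion under an explicit bound on the local mass, and for all radial states in dimensions three and four. Finally, we apply the method to radial and non-radial excited states of the power equation with exponent close to one.
\end{abstract}

\tableofcontents

\section*{Introduction}

A focusing nonlinear Schr\"odinger equation in dimension $N\geq2$ usually has one positive standing wave, the \emph{ground state}, and infinitely many others, the \emph{excited states}. A basic problem is to decide whether an excited state can be stable. The variational methods that work for ground states (cf.\ \cite{CL82,Caz03}) do not answer it.

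For the nonlinearity $|\psi|^{p-1}\psi$, criteria for linear instability were found by Jones \cite{Jon88} and Grillakis \cite{Gri88}. The latter proved that all real radial standing waves are linearly unstable when $p>1+4/N$. Mizumachi \cite{Miz07} treated planar vortices of large degree, and Georgiev and Ohta \cite{GO12} showed that linear instability implies orbital instability. The problem is more delicate when the ground state is stable, and especially so near $p=1$ (cf.\ the computations in \cite{CGNT07}).

The limit $p\to1$ is described by the logarithmic equation of Bia\l ynicki-Birula and Mycielski \cite{BM76} (cf.\ \cite{WZ19,CCFP25} and the survey \cite{Car22}). Its ground state is orbitally stable, by Cazenave \cite{Caz83} for radial perturbations and by Ardila \cite{Ard16} in general. Infinitely many real excited states were constructed in \cite{DMS14}. Instability results exist for variants with a potential or a variable coefficient \cite{CS21,Ard26}. For the equation itself we know of no earlier proof that even one excited state is unstable.

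For a real standing wave, exponential instability means that a certain Schr\"odinger operator $H$ has an eigenvalue in the interval $(0,2)$. Both endpoints are eigenvalues because of the symmetries, so the task is to exclude a spectral gap. Our proof has two main ingredients.

The first is a set of \emph{sum rules}, namely exact formulas for moments of spectral measures of $H$. They show that, at an excited state, the gap forces the lowest eigenvalue of $H$ to be at most $-2-4/N$. The use of commutators to compute such moments is classical in the theory of collective oscillations \cite{BLM79} and in that of universal eigenvalue inequalities \cite{HS97}.

The second is a bound on the \emph{stress tensor}. In the plane the gap limits the local mass of the wave, and the logarithmic Sobolev inequality then places the lowest eigenvalue above $-4$. Here we write a strain tensor as a multiple of the identity plus squares of gradients of spiralling functions, in the spirit of Nash \cite{Nas54}.

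Section \ref{sec:main} states the problem and the results. Section \ref{sec:prelim} collects the properties of $H$, together with a spectral flow criterion for the power equation. Section \ref{sec:core} contains the two ingredients, the passage from linear to orbital instability, and the proofs of the main results.

\section{Description of the problem and main results}\label{sec:main}

Throughout the paper $N\geq2$, integrals are over $\R^N$, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$.

\subsection{The logarithmic equation}

We consider
\begin{equation}\label{eq:log}
i\partial_t\psi+\Delta\psi+\psi\log|\psi|^2=0
\end{equation}
in the energy space $W=\{\psi\in H^1(\R^N;\C):|\psi|^2\log|\psi|^2\in L^1\}$, which is a Banach space for a suitable Orlicz--Sobolev norm. Every datum in $W$ gives a unique solution in $C(\R;W)\cap C^1(\R;W')$, and mass and energy are conserved (cf.\ \cite{Caz83} and \cite[Section 9.3]{Caz03}). Hence so is the action
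\[
\mathcal S(\psi)=\int|\nabla\psi|^2-|\psi|^2\big(\log|\psi|^2-1\big).
\]
If $e^{i\omega t}u$ solves \eqref{eq:log}, so does $e^{-\omega/2}u$, and this scaling preserves stability. We therefore take $\omega=0$. A \emph{real bound state} is a real solution $u\in W\setminus\{0\}$ of
\begin{equation}\label{eq:stat}
-\Delta u=u\,\ell,\qquad \ell:=\log u^2 .
\end{equation}
The \emph{Gaussons} are the bound states $\pm G(\cdot-y)$, where
\[
G(x)=e^{(N-|x|^2)/2},\qquad M_G:=\|G\|^2=e^N\pi^{N/2}.
\]
Any other real bound state is a \emph{real excited state}.

Writing $\psi=u+a+ib$ and linearising, we get
\begin{equation}\label{eq:lin}
\partial_ta=Hb,\qquad \partial_tb=-(H-2)a,\qquad H:=-\Delta-\ell .
\end{equation}
The operator $H$, defined precisely in Section \ref{sec:prelim}, has eigenvalues $\mu_1\leq\mu_2\leq\dots\to+\infty$. Each $\mu_k$ gives the eigenvalues $\pm\sqrt{\mu_k(2-\mu_k)}$ of \eqref{eq:lin}.

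\begin{defn}
A real bound state $u$ is \emph{linearly unstable} if $H$ has an eigenvalue in $(0,2)$. It is \emph{orbitally unstable} if there are $\varepsilon_*>0$, solutions $\psi_n$ of \eqref{eq:log} with $\psi_n(0)\to u$ in $W$, and times $t_n>0$ such that
\[
\inf_{\theta\in\R,\;y\in\R^N}\|\psi_n(t_n)-e^{i\theta}u(\cdot-y)\|\geq\varepsilon_* .
\]
\end{defn}

\begin{mainthm}[Instability in the plane]\label{thm:plane}
Let $N=2$. Every real excited state is linearly and orbitally unstable.
\end{mainthm}

Since Gaussons are orbitally stable in $W$ \cite{Ard16}, this gives a classification.

\begin{maincor}
A real bound state in the plane is orbitally stable if and only if it is a Gausson.
\end{maincor}

For $a\geq0$ we define the \emph{local mass}
\[
M_a(u):=\sup_{y\in\R^N}\int e^{-a^2|x-y|^2}u(x)^2\,dx .
\]

\begin{mainthm}[Instability in higher dimensions]\label{thm:high}
A real excited state with $\mu_1>-2-4/N$ is linearly and orbitally unstable. The same conclusion holds in each of the following cases:
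\begin{enumerate}
\item[(a)] $M_a(u)<M_G\,e^{2+4/N-Na}$ for some $a\geq0$;
\item[(b)] $u$ is radial and $N\leq4$.
\end{enumerate}
\end{mainthm}

\begin{rem}
With $a=0$, condition (a) covers all states of mass less than $e^{2+4/N}M_G$, which is about $28M_G$ for $N=3$. With $a=1/N$ it covers states close to a sum of any number of widely separated Gaussons.
\end{rem}

\subsection{Powers close to one}

Let $p=1+2\sigma$ with $0<\sigma\leq1/N$, and consider $i\partial_t\psi+\Delta\psi+|\psi|^{2\sigma}\psi=0$. Its real standing waves are $e^{it}U$, where $U\in H^1\setminus\{0\}$ is a real solution of $-\Delta U+U=|U|^{2\sigma}U$. The function $u(x)=U(x/\sqrt\sigma)$ solves
\begin{equation}\label{eq:pow}
-\Delta u=\frac{|u|^{2\sigma}-1}{\sigma}\,u .
\end{equation}
In these variables the linearised system is $\partial_ta=L_-b$, $\partial_tb=-L_+a$, where
\[
L_-=A-w,\qquad L_+=A-pw,\qquad A=1-\sigma\Delta,\qquad w=|u|^{2\sigma}.
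\]
We say that $u$ has a \emph{real growing mode} if this system has a positive eigenvalue. In that case $e^{it}U$ is orbitally unstable in $H^1$, by the main theorem of \cite{GO12}.

\begin{mainthm}[Stable states split into Gaussons]\label{thm:pow}
Let $\sigma_n\to0^+$, and let $u_n\in H^1\setminus\{0\}$ be real solutions of \eqref{eq:pow} with $\sigma=\sigma_n$. Assume that they are bounded in $L^2$ and have no real growing mode. Then, along a subsequence, there are $m\geq1$, signs $\epsilon_j$ and points $y_n^j$, with $|y_n^j-y_n^k|\to\infty$ for $j\neq k$, such that
\[
u_n-\sum_{j=1}^m\epsilon_jG(\cdot-y_n^j)\to0\quad\text{in }H^2 .
\]
\end{mainthm}

\begin{maincor}\label{cor:sym}
Let $\Gamma$ be a subgroup of $O(N)$ under which every nonzero point has an infinite orbit, and let $C>0$. There is $\sigma_0>0$ with the following property. If $0<\sigma<\sigma_0$, every sign-changing real solution $u\in H^1$ of \eqref{eq:pow} with $\|u\|\leq C$ and $\Gamma$-invariant modulus has a real growing mode.
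\end{maincor}

\begin{rem}
Corollary \ref{cor:sym} covers the radial class and the non-radial class of Bartsch and Willem \cite{BW93}. Three cases are not settled in this paper: general real excited states of \eqref{eq:log} for $N\geq3$, complex-valued bound states, and the clusters with $m\geq2$ in Theorem \ref{thm:pow}.
\end{rem}

\section{Linearised operator and Spectral Flow}\label{sec:prelim}

In this section we show, for both equations, that the absence of growing modes makes an explicit quadratic form nonnegative.

\subsection{The operator \texorpdfstring{$H$}{H}}

Let $u$ be a real bound state. The first and second derivatives of $u$ vanish almost everywhere on $\{u=0\}$, and products containing $\ell$ are understood to be zero on that set.

\begin{lem}\label{lem:reg}
The function $u$ is of class $C^2$, and $u$, $\nabla u$, $\nabla^2u$ decay faster than any exponential. Moreover $(1+|x|)^k\ell\,\nabla u\in L^2$ for every $k$, and $u\ell\in H^1$ with $\nabla(u\ell)=(\ell+2)\nabla u$.
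\end{lem}

\begin{proof}
The usual elliptic bootstrap bounds $u$ in $C^1$, so $u\to0$ at infinity. For every $\kappa>0$, Kato's inequality gives $-\Delta|u|+\kappa^2|u|\leq0$ outside a ball, whence $|u|\leq C_\kappa e^{-\kappa|x|}$. Since $s\log s^2$ is locally H\"older continuous, interior estimates give the regularity and the decay of the derivatives.

Test \eqref{eq:stat} with $\int_0^u\min\{n,(\log s^2)^4\}\,ds$ and let $n\to\infty$. We obtain
\[
\int\ell^4|\nabla u|^2\leq C\int u^2(1+|\ell|^5)<\infty ,
\]
and the weighted bounds follow by the Cauchy--Schwarz inequality. Finally, the functions $\int_0^u\max\{-n,\log s^2+2\}\,ds$ converge to $u\ell$ in $L^2$, and their gradients converge to $(\ell+2)\nabla u$ in $L^2$.
\end{proof}

Let $\mathcal H$ be the space of real $L^2$ functions vanishing almost everywhere on $\{u=0\}$. We define $H$ as the selfadjoint operator in $\mathcal H$ associated with the closed form
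\[
h(f)=\int|\nabla f|^2-\ell f^2,\qquad f\in\mathcal Q:=\Big\{f\in H^1\cap\mathcal H:\int|\ell|f^2<\infty\Big\}.
\]
Since $\ell\leq C-|x|$, the operator $H$ is bounded below and has compact resolvent, and $\mathcal Q\subset W$. We fix an orthonormal basis of eigenfunctions $\varphi_k$, with $H\varphi_k=\mu_k\varphi_k$.

Call a smooth function or vector field \emph{tame} if it and all its derivatives are polynomially bounded. Let $\mathcal T$ be the space of functions $Pu+Y\cdot\nabla u$ with $P$ and $Y$ tame. By Lemma \ref{lem:reg}, $\mathcal T$ is contained in the domain of $H$, and
\begin{equation}\label{eq:comm}
\begin{aligned}
H(Pu)&=-2\nabla P\cdot\nabla u-(\Delta P)u,\\
(H-2)(Y\cdot\nabla u)&=-2\nabla Y:\nabla^2u-\Delta Y\cdot\nabla u .
\end{aligned}
\end{equation}
In particular $Hu=0$ and $H\partial_ju=2\partial_ju$. On $\mathcal T$ we define the symmetric form
\[
Q(f,g):=\langle Hf,(H-2)g\rangle,\qquad Q(f):=Q(f,f).
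\]
If $u$ is not linearly unstable, then $\mu_k(\mu_k-2)\geq0$ for all $k$, so the following condition holds.
\begin{itemize}
\item[\textbf{(G)}] $Q(f)\geq0$ for every $f\in\mathcal T$.
\end{itemize}

\subsection{The spectral flow and real growing modes}

Let $t\mapsto\mathcal A_t$ be a path of selfadjoint Fredholm operators that differ from a fixed one by bounded, norm-continuous terms. Choose a partition $(t_i)$ and numbers $r_i>0$ such that, on $[t_{i-1},t_i]$, the points $\pm r_i$ are not in the spectrum and the spectral subspace $E_{[-r_i,r_i]}(\mathcal A_t)$ is finite-dimensional. The \emph{spectral flow} is
\[
\spfl(\mathcal A)=\sum_i\Big(\dim E_{[0,r_i]}(\mathcal A_{t_i})-\dim E_{[0,r_i]}(\mathcal A_{t_{i-1}})\Big).
\]
It does not depend on these choices and has the following properties (cf.\ \cite{BLP05}).
\begin{itemize}
\item \textbf{(Homotopy invariance)} It is unchanged by homotopies with fixed ends.
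\item \textbf{(Additivity)} It is additive under concatenation.
\item \textbf{(Nullity)} It vanishes on paths of invertible operators.
\end{itemize}

The next lemma is a version of the criterion of Jones and Grillakis \cite{Jon88,Gri88}. We include a proof, because we make no assumption on the kernels of $L_\pm$.

\begin{lem}\label{lem:sf}
If a real solution $u\in H^1$ of \eqref{eq:pow} has no real growing mode, then
\begin{equation}\label{eq:Gsigma}
\langle L_-g,A^{-1}L_+g\rangle\geq0\qquad\text{for all real }g\in H^2 .
\end{equation}
\end{lem}

\begin{proof}
The function $w$ is bounded and tends to zero at infinity, so $\mathcal K=A^{-1/2}wA^{-1/2}$ is compact. Let $m$ be the number of its eigenvalues in $(1/p,1)$. If $n(\cdot)$ denotes the Morse index, then
\[
m=n(L_+)-n(L_-)-\dim\ker L_- .
\]
Fix $\Lambda>p\|w\|_\infty$ and consider the selfadjoint operators
\[
\mathcal A(s,\lambda)=\begin{pmatrix}A-spw&\lambda\\ \lambda&sw-A\end{pmatrix},\qquad(s,\lambda)\in[0,1]\times[0,\Lambda].
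\]
Since $\mathcal A(0,\lambda)^2=A^2+\lambda^2$, they are Fredholm, and they are invertible for $s=0$ and for $\lambda=\Lambda$. Along $\lambda=0$ the two diagonal blocks have spectral flows $-n(L_+)$ and $n(L_-)+\dim\ker L_-$. By homotopy invariance, $\lambda\mapsto\mathcal A(1,\lambda)$ has spectral flow $m$ on $[0,\Lambda]$.

On a short interval $[0,\lambda_0]$ this flow is nonpositive, because the whole kernel at $\lambda=0$ is counted in $E_{[0,r_1]}$. So if $m>0$, then $\mathcal A(1,\lambda)$ has a nonzero kernel element $(a,b)$ for some $\lambda\geq\lambda_0$. It satisfies $\lambda a=L_-b$ and $\lambda b=-L_+a$, contrary to the hypothesis. Hence $m=0$, and the left side of \eqref{eq:Gsigma} equals
\[
\big\langle(1-\mathcal K)(1-p\mathcal K)A^{1/2}g,A^{1/2}g\big\rangle\geq0. \qedhere
\]
\end{proof}

\section{Sum rules and instability of excited states}\label{sec:core}

In the first three subsections $u$ is a real bound state of \eqref{eq:stat}. We write $\rho=u^2$ and $M=\int\rho$.

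\subsection{The stress tensor and the sum rules}

The \emph{stress tensor} of $u$ is
\[
\Theta:=\nabla u\otimes\nabla u-\big(\tfrac14\Delta\rho+\tfrac12\rho\big)\Id .
\]

\begin{lem}\label{lem:stress}
For all tame $Y$ and $P$,
\begin{align}
\int\Theta:\nabla Y&=0,\label{eq:div}\\
Q(Pu)&=\int4\,\Theta(\nabla P,\nabla P)+\rho\big(2|\nabla^2P|^2-(\Delta P)^2\big).\label{eq:QP}
\end{align}
Moreover $\int|\nabla u|^2=\int\rho\ell=NM/2$. If $N=2$, then $\tr\Theta=\rho(\ell-1)$.
\end{lem}

\begin{proof}
By \eqref{eq:stat}, $\frac14\Delta\rho+\frac12\rho=\frac12|\nabla u|^2-\frac12\rho(\ell-1)$. This gives the formula for the trace, and also $\operatorname{div}\Theta=(\Delta u+u\ell)\nabla u=0$, hence \eqref{eq:div}. The choice $Y=x$ gives $\int|\nabla u|^2=NM/2$, and testing \eqref{eq:stat} with $u$ gives $\int\rho\ell=\int|\nabla u|^2$. By \eqref{eq:comm},
\begin{align*}
Q(Pu)&=\int(2\nabla P\cdot\nabla u+u\Delta P)^2-2\rho|\nabla P|^2\\
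&=\int4\,\Theta(\nabla P,\nabla P)+|\nabla P|^2\Delta\rho+2\Delta P\,\nabla P\cdot\nabla\rho+\rho(\Delta P)^2 .
\end{align*}
Integrating the two middle terms by parts yields \eqref{eq:QP}.
\end{proof}

We define two real numbers $\delta$ and $\zeta$ by
\begin{equation}\label{eq:dz}
\int(\Delta u)^2=\frac{NM}{4}(N+2+2\delta),\qquad Z:=\int\Theta(x,x)=\frac{NM}{4}(N-1+\zeta).
\end{equation}
Both vanish for $u=G$. For a symmetric matrix $B$, let $f_B=\frac12(Bx\cdot x)u$. By \eqref{eq:comm},
\[
Hf_B=-(\tr B)u-2Bx\cdot\nabla u\in\mathcal T,\qquad T_B:=(H-2)Hf_B=2(\tr B)u+4B:\nabla^2u .
\]
We put
\[
q_0(B)=Q(f_B),\qquad q_1(B)=Q(f_B,Hf_B),\qquad q_2(B)=Q(Hf_B).
\]
Let $B_1,\dots,B_d$ be an orthonormal basis of the traceless symmetric matrices, so that $d=(N+2)(N-1)/2$. We set
\[
a_j=\frac{q_j(\Id)}{NM},\qquad b_j=\frac1{dM}\sum_{k=1}^dq_j(B_k).
\]

\begin{lem}[Sum rules]\label{lem:sum}
We have
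\[
\begin{aligned}
a_0&=1+\zeta,& a_1&=4,& a_2&=16+8\delta,\\
b_0&=1-\frac{\zeta}{N-1},\qquad& b_1&=4,\qquad& b_2&=16+\frac{16\delta}{N+2}.
\end{aligned}
\]
Moreover $T_{\Id}\in\mathcal Q$ and $h(T_{\Id})=32NM$.
\end{lem}

\begin{proof}
The matrices $B_k$ and $\Id/\sqrt N$ form an orthonormal basis of all symmetric matrices. Hence, for $\xi\in\R^N$,
\[
\sum_kB_k\xi\otimes B_k\xi=\tfrac12|\xi|^2\Id+\big(\tfrac12-\tfrac1N\big)\xi\otimes\xi,\qquad\sum_k|B_k\xi|^2=\tfrac dN|\xi|^2 .
\]
The choice $Y=|x|^2x$ in \eqref{eq:div} gives
\begin{equation}\label{eq:cubic}
\int|x|^2\tr\Theta=-2Z .
\end{equation}
By \eqref{eq:QP}, $q_0(B)=4\int\Theta(Bx,Bx)+M\big(2|B|^2-(\tr B)^2\big)$. Therefore
\[
q_0(\Id)=4Z+NM(2-N),\qquad\sum_kq_0(B_k)=2dM-\frac{2(N+2)}{N}Z ,
\]
which are the formulas for $a_0$ and $b_0$.

Let $e=B\nabla u\cdot\nabla u$. Since $\langle Hf_B,u\rangle=0$, integration by parts gives
\[
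q_1(B)=4\langle Hf_B,B:\nabla^2u\rangle=4\int\big((\tr B)e+Bx\cdot\nabla e+2|B\nabla u|^2\big)=8\int|B\nabla u|^2 .
\]
Thus $a_1=b_1=4$.

Next, $H^2f_B=T_B+2Hf_B$ gives $q_2(B)=\|T_B\|^2+2q_1(B)$. Since $\int|\nabla^2u|^2=\int(\Delta u)^2$,
\[
\|T_{\Id}\|^2=16\int(\Delta u)^2-4N^2M,\qquad\sum_k\|T_{B_k}\|^2=\frac{16(N-1)}{N}\int(\Delta u)^2 .
\]
By \eqref{eq:dz} these are the formulas for $a_2$ and $b_2$.

Finally, \eqref{eq:stat} gives $T_{\Id}=-4u\tilde\ell$ with $\tilde\ell=\ell-N/2$, and this function belongs to $\mathcal Q$ by Lemma \ref{lem:reg}. The proof of that lemma also allows us to test \eqref{eq:stat} with $u\tilde\ell^2$. We get $\int\ell u^2\tilde\ell^2=\int(\tilde\ell^2+4\tilde\ell)|\nabla u|^2$, and so
\[
h(u\tilde\ell)=\int(\tilde\ell+2)^2|\nabla u|^2-\ell u^2\tilde\ell^2=4\int|\nabla u|^2=2NM. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:delta}
If \textup{(G)} holds, then
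\begin{equation}\label{eq:window}
0\leq\delta+2\zeta\leq\frac{3N}{N+2}\,\delta .
\end{equation}
In particular $\delta\geq0$. If $\delta=0$, then $u$ is a Gausson.
\end{prop}

\begin{proof}
We have $Q((H-4)f_B)=q_2(B)-8q_1(B)+16q_0(B)\geq0$. By Lemma \ref{lem:sum}, this gives
\[
8(\delta+2\zeta)\geq0,\qquad\frac{16\delta}{N+2}-\frac{16\zeta}{N-1}\geq0,
\]
which is \eqref{eq:window}.

Suppose that $\delta=0$. Then $\zeta=0$, so $g=(H-4)f_{\Id}$ satisfies $Q(g)=0$. Since $Q\geq0$, it follows that $Q(g,Pu)=0$ for every $P\in C_c^\infty(\{u\neq0\})$. All functions involved are smooth on $\{u\neq0\}$, and there we obtain $(-\Delta-\ell-4)T_{\Id}=0$. In terms of $\ell$, this equation and \eqref{eq:stat} read
\[
\Delta\ell+|\nabla\ell|^2=2N-4\ell,\qquad\Delta\ell+\tfrac12|\nabla\ell|^2=-2\ell .
\]
Hence $|\nabla\ell|^2=4(N-\ell)$ and $\Delta\ell=-2N$. Bochner's formula gives
\[
|\nabla^2\ell|^2=\tfrac12\Delta|\nabla\ell|^2=4N=(\Delta\ell)^2/N ,
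\]
so $\nabla^2\ell=-2\,\Id$. On each component of $\{u\neq0\}$ we therefore have $\ell=N-|x-y|^2$ for some $y$. As $\ell$ would tend to $-\infty$ at a boundary point, the component is $\R^N$.
\end{proof}

\begin{prop}\label{prop:deep}
If a real excited state is not linearly unstable, then $\mu_1\leq-2-4/N$.
\end{prop}

\begin{proof}
Condition (G) holds, so $\delta>0$ by Proposition \ref{prop:delta}. The numbers
\[
\nu_k=\frac{\mu_k(\mu_k-2)\langle f_{\Id},\varphi_k\rangle^2}{NM}
\]
are nonnegative. By Lemma \ref{lem:sum},
\[
\sum_k\nu_k\mu_k^j=a_j\quad(j=0,1,2),\qquad\sum_k\nu_k\mu_k^2(\mu_k-2)=\frac{h(T_{\Id})}{NM}=32 .
\]
Consequently
\[
\sum_k\nu_k(\mu_k-4)^2=8(\delta+2\zeta),\qquad\sum_k\nu_k\mu_k(\mu_k-4)^2=32-6a_2+16a_1=-48\delta .
\]
Since $Hu=0$, we have $\mu_1\leq0$. Using $\mu_k\geq\mu_1$ and then \eqref{eq:window}, we find
\[
-48\delta\geq8\mu_1(\delta+2\zeta)\geq\frac{24N}{N+2}\,\mu_1\delta .
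\]
Dividing by $\delta$ gives the claim.
\end{proof}

\subsection{Lower bounds for the first eigenvalue}

\begin{lem}\label{lem:lsi}
For every $a\geq0$ we have $\mu_1\geq-Na-\log\big(M_a(u)/M_G\big)$.
\end{lem}

\begin{proof}
The logarithmic Sobolev inequality \cite[Theorem 8.14]{LL01} states that
\[
\int f^2\log f^2\leq\int|\nabla f|^2-\log M_G\qquad\text{if }f\in H^1,\ \|f\|=1 .
\]
Let $\varrho=e^{-a^2|x-y|^2}\rho$. For $f\in\mathcal Q$ with $\|f\|=1$, Jensen's inequality gives $\int f^2\log(\varrho/f^2)\leq\log M_a(u)$. Adding the two inequalities and using homogeneity, we get
\begin{equation}\label{eq:loc}
h(f)+a^2\int|x-y|^2f^2\geq-\|f\|^2\log\frac{M_a(u)}{M_G}\qquad(f\in\mathcal Q,\ y\in\R^N).
\end{equation}
This settles the case $a=0$.

For $a>0$ we use the standard localisation formula. Let $\eta(x)=(a/\pi)^{N/4}e^{-a|x|^2/2}$, so that $\|\eta\|=1$ and $\|\nabla\eta\|^2=a^2\int|x|^2\eta^2=Na/2$. Then
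\[
\int h\big(\eta(\cdot-y)\varphi_1\big)\,dy=\mu_1+\|\nabla\eta\|^2 .
\]
It remains to apply \eqref{eq:loc} to $f=\eta(\cdot-y)\varphi_1$ and to integrate in $y$.
\end{proof}

The next estimate is the only place where Theorem \ref{thm:plane} needs $N=2$.

\begin{prop}[Local mass bound]\label{prop:mass}
If $N=2$ and \textup{(G)} holds, then $M_{2/3}(u)\leq11\pi e^{5/3}$.
\end{prop}

\begin{proof}
Let $\gamma=\sqrt3-1$, so that $\gamma^2=2-2\gamma$. Write
\[
z=x_1+ix_2,\qquad t=|x|^2,\qquad s=\frac1{1+t},\qquad\tau=1-s=ts ,
\]
and define the tame functions and vector field
\[
P_1+iP_2=F:=z^2s^\gamma,\qquad\chi=s^{2\gamma}\Big(2\sqrt3-\frac{2\gamma^2}{2\gamma+1}\,s\Big),\qquad Y=m(t)\,x,
\]
where $m(t)=\chi+4ts^{2\gamma}$. We claim that
\begin{gather}
3s^{2\gamma}\leq\chi\leq\tfrac72s^{2\gamma},\label{eq:c1}\\
\nabla Y=\chi\,\Id+\sum_{k=1}^2\nabla P_k\otimes\nabla P_k,\label{eq:c2}\\
\sum_{k=1}^2\big(2|\nabla^2P_k|^2-(\Delta P_k)^2\big)\leq32\,s^{2\gamma}.\label{eq:c3}
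\end{gather}

The bounds \eqref{eq:c1} follow from $3.46<2\sqrt3<3.47$ and $2\gamma^2/(2\gamma+1)<0.44$.

Both sides of \eqref{eq:c2} are diagonal in the polar frame. The radial and angular entries of $\nabla Y$ are $m+2tm'$ and $m$. Those of $\sum_k\nabla P_k\otimes\nabla P_k$ are $4ts^{2\gamma}(1-\gamma\tau)^2$ and $4ts^{2\gamma}$. The angular entries agree by the definition of $m$. The radial ones agree if $m'=s^{2\gamma}(2\gamma^2\tau^2-4\gamma\tau)$, and indeed
\begin{align*}
m'&=s^{2\gamma}\big(-4\gamma(\gamma+1)s+2\gamma^2s^2+4-8\gamma\tau\big)\\
&=s^{2\gamma}\big((4-4\gamma-2\gamma^2)-4\gamma\tau+2\gamma^2\tau^2\big),
\end{align*}
where the constant term vanishes by the choice of $\gamma$.

For a real function $P$ we have $2|\nabla^2P|^2-(\Delta P)^2=16|P_{zz}|^2$. So the left side of \eqref{eq:c3} equals $8(|F_{zz}|^2+|F_{\bar z\bar z}|^2)$. With $\beta=\gamma(\gamma+1)=2-\gamma$, differentiation gives
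\[
F_{zz}=s^\gamma(2-4\gamma\tau+\beta\tau^2),\qquad|F_{\bar z\bar z}|=s^\gamma\beta\tau^2 .
\]
Since $\beta<2\gamma$, the polynomial $2-4\gamma\tau+\beta\tau^2$ decreases on $[0,1]$ to the value $4-5\gamma>0$. For the same reason,
\[
|F_{zz}|+|F_{\bar z\bar z}|=s^\gamma(2-4\gamma\tau+2\beta\tau^2)\leq2s^\gamma .
\]
This proves \eqref{eq:c3}.

Now fix $y\in\R^2$ and let $\tilde\chi(x)=\chi(\frac{x-y}2)$. Apply \eqref{eq:div} to $2Y(\frac{x-y}2)$, and apply (G) and \eqref{eq:QP} to $\tilde P_k(x)=2P_k(\frac{x-y}2)$. By \eqref{eq:c1}--\eqref{eq:c3},
\[
4\int\tilde\chi\tr\Theta=-4\sum_k\int\Theta(\nabla\tilde P_k,\nabla\tilde P_k)\leq\frac14\cdot\frac{32}{3}\int\tilde\chi\rho .
\]
Since $\tr\Theta=\rho(\log\rho-1)$, this says that
\[
\int\tilde\chi\,\rho\log\rho\leq\frac53\int\tilde\chi\rho .
\]
The weight $\tilde\chi$ is integrable because $2\gamma>1$. Jensen's inequality for the convex function $r\log r$ now gives $\int\tilde\chi\rho\leq e^{5/3}\int\tilde\chi$. By \eqref{eq:c1},
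\[
\int\Big(1+\frac{|x-y|^2}{4}\Big)^{-2\gamma}\rho\,dx\leq\frac76\,e^{5/3}\,\frac{4\pi}{2\gamma-1}<11\pi e^{5/3}.
\]
The weight on the left is at least $e^{-\gamma|x-y|^2/2}\geq e^{-4|x-y|^2/9}$, and the proposition follows.
\end{proof}

\begin{lem}\label{lem:rad}
If $u$ is radial and \textup{(G)} holds, then $M\leq2^NM_G$.
\end{lem}

\begin{proof}
Let $I=\int|x|^2\rho$. For radial $u$ we have $(x\cdot\nabla u)^2=|x|^2|\nabla u|^2$, so
\[
\int|x|^2\tr\Theta=Z-\tfrac{N-1}2(NM+I).
\]
By \eqref{eq:cubic}, $Z=(N-1)(NM+I)/6$, that is, $\zeta=\frac{N-1}3\big(\frac{2I}{NM}-1\big)$. The inequality $b_0\geq0$ therefore gives $I\leq2NM$. Gaussians maximise entropy for given mass and second moment, so
\[
\frac{NM}2=\int\rho\log\rho\geq M\log M-\frac{NM}2\log\frac{2\pi eI}{NM}\geq M\log M-\frac{NM}2\log(4\pi e).
\]
This is the claim.
\end{proof}

\subsection{From linear to orbital instability}

The nonlinearity $\mathcal F(z)=z\log|z|^2$ is not Lipschitz at the origin, so the result of \cite{GO12} does not apply. We show instead that the linearisation is accurate on the set
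\[
\mathcal V:=\{v\in W:\mathcal S(u+v)\leq\mathcal S(u)\},
\]
which is invariant for $v=\psi-u$. We then use the classical argument of Lyapunov and Chetaev. For $v\in W$ let $c_k(v)=\int v\varphi_k\in\C$ and
\[
r_k(v)=\int\nabla v\cdot\nabla\varphi_k-\int\big(\mathcal F(u+v)-\mathcal F(u)\big)\varphi_k-\mu_kc_k(v)+2\Re c_k(v).
\]

\begin{lem}\label{lem:cone}
For each $k$, $r_k(v)=o(\|v\|)$ as $\|v\|\to0$ in $\mathcal V$. Moreover, for some integer $K$, we have $\sum_{k\leq K}|c_k(v)|^2\geq\|v\|^2/4$ for all $v\in\mathcal V$ with $\|v\|$ small.
\end{lem}

\begin{proof}
Let $\Phi(r)=r\log r-r$. By \eqref{eq:stat},
\begin{equation}\label{eq:action}
\mathcal S(u+v)-\mathcal S(u)=\int|\nabla v|^2-R(v),\qquad R(v):=\Phi(|u+v|^2)-\Phi(u^2)-2u\ell\Re v .
\end{equation}
The Hessian of $z\mapsto\Phi(|z|^2)$ is at most $2\log|z|^2+4$. Taylor's formula gives
\[
R(v)\leq2|v|^2\big(1+\log(|u|+|v|)\big).
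\]
Take $v_n\in\mathcal V$ with $0<\varepsilon_n:=\|v_n\|\to0$, and put $w_n=v_n/\varepsilon_n$. Let $\Lambda_n^\pm\geq0$ be the positive and negative parts of $\log(|u|+|v_n|)$. For large $n$ we have $\Lambda_n^+\leq C(1+|w_n|^{1/(2N)})$. By the Gagliardo--Nirenberg inequality,
\[
\int|\nabla w_n|^2+2\int\Lambda_n^-|w_n|^2\leq C+C\int|w_n|^{2+1/N}\leq C+C\|\nabla w_n\|^{1/2}.
\]
So all three integrals are bounded by a constant depending only on $u$. For $0<\eta<1/2$, distinguishing $|v_n|\leq\eta$ from $|v_n|>\eta$ gives
\[
\int_{\{|u|\leq\eta\}}|w_n|^2\leq\frac{C}{|\log2\eta|}+C\Big(\frac{\varepsilon_n}{\eta}\Big)^{1/N}.
\]
The set $\{|u|>\eta\}$ is bounded. Hence a subsequence of $w_n$ converges to some $w_\infty$ strongly in $L^2$, weakly in $H^1$, and almost everywhere. We have $\|w_\infty\|=1$. By Fatou's lemma, the real and imaginary parts of $w_\infty$ lie in a bounded subset of $\mathcal Q$ that depends only on $u$. Since $\mu_k\to\infty$, there is $K$, depending only on $u$, with $\sum_{k\leq K}|c_k(w_\infty)|^2\geq1/2$. This proves the second assertion.

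For the first one, let $D_n=(\mathcal F(u+v_n)-\mathcal F(u))/\varepsilon_n$. We have
\[
|D_n|\leq C|w_n|(1+\Lambda_n^++\Lambda_n^-).
\]
This follows from the mean value theorem where $|v_n|\leq|u|/2$, and by estimating the two values of $\mathcal F$ separately elsewhere. Since $\Lambda_n^-\leq|\ell|$ on $\{u\neq0\}$, the functions $(1+|\ell|)^{-1/2}D_n$ are bounded in $L^2(\{u\neq0\})$. They converge almost everywhere, hence weakly, to $(1+|\ell|)^{-1/2}(\ell w_\infty+2\Re w_\infty)$. Pairing with $(1+|\ell|)^{1/2}\varphi_k\in L^2$, we obtain
\[
\frac{r_k(v_n)}{\varepsilon_n}\to\int\big(\nabla w_\infty\cdot\nabla\varphi_k-\ell w_\infty\varphi_k\big)-\mu_kc_k(w_\infty)=0. \qedhere
\]
\end{proof}

\begin{prop}\label{prop:orb}
A linearly unstable real bound state is orbitally unstable.
\end{prop}

\begin{proof}
Let $\mu_j\in(0,2)$. By the convexity of $\Phi$, the function $\varepsilon^{-2}R(\varepsilon\varphi_j)-\ell\varphi_j^2$ is nonnegative. It tends to $2\varphi_j^2$ almost everywhere as $\varepsilon\to0$. By \eqref{eq:action} and Fatou's lemma,
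\[
\limsup_{\varepsilon\to0}\frac{\mathcal S(u+\varepsilon\varphi_j)-\mathcal S(u)}{\varepsilon^2}\leq\mu_j-2<0 .
\]
So for small $\varepsilon>0$ the solution $\psi=u+v$ with $v(0)=\varepsilon\varphi_j$ satisfies $v(t)\in\mathcal V$ for all $t$.

Take $K\geq j$ as in Lemma \ref{lem:cone}, and let $\xi(t)=(c_k(v(t)))_{k\leq K}\in\R^{2K}$. Equation \eqref{eq:log} gives $i\dot c_k=\mu_kc_k-2\Re c_k+r_k(v)$. Thus, while $\|v\|$ is small, $|\xi|$ is comparable to $\|v\|$ and
\[
\dot\xi=\mathcal L\xi+o(|\xi|),\qquad\mathcal L=\bigoplus_{k\leq K}\begin{pmatrix}0&\mu_k\\2-\mu_k&0\end{pmatrix}.
\]
Write $\xi=\xi^u+\xi^c$, according to the eigenvalues of $\mathcal L$ with positive and with nonpositive real part. The component $\xi^u$ depends only on the $c_k$ with $\mu_k\in(0,2)$, and $\xi^u(0)\neq0$. There are $\vartheta>0$ and scalar products on the two subspaces such that
\[
\mathcal L\xi^u\cdot\xi^u\geq2\vartheta|\xi^u|^2,\qquad\mathcal L\xi^c\cdot\xi^c\leq\vartheta|\xi^c|^2 .
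\]
After rescaling the second product, independently of $\varepsilon$, the function $V=|\xi^u|^2-|\xi^c|^2$ is positive at $t=0$. If $\varepsilon_0$ is small, then as long as $\|v\|\leq\varepsilon_0$ we have
\[
\dot V\geq3\vartheta V+\vartheta\big(|\xi^u|^2+|\xi^c|^2\big)-o(|\xi|^2)\geq3\vartheta V .
\]
Hence $\|v\|$ reaches $\varepsilon_0$ at a first time $t_\varepsilon$. At that time $V>0$, so $|\xi^u|\geq c\,\varepsilon_0$, with $c>0$ independent of $\varepsilon$ and $\varepsilon_0$.

Suppose that $d_*:=\|\psi(t_\varepsilon)-e^{i\theta}u(\cdot-y)\|\leq\varepsilon_0$, with $|\theta|\leq\pi$. Then $\|e^{i\theta}u(\cdot-y)-u\|\leq2\varepsilon_0$, which forces $|\theta|+|y|\leq C\varepsilon_0$. Since $u\in H^2$,
\[
e^{i\theta}u(\cdot-y)-u=i\theta u-y\cdot\nabla u+O(\varepsilon_0^2)\quad\text{in }L^2 .
\]
The functions $u$ and $\partial_iu$ are orthogonal to every $\varphi_k$ with $\mu_k\in(0,2)$. Therefore $c\,\varepsilon_0\leq|\xi^u(t_\varepsilon)|\leq C(d_*+\varepsilon_0^2)$. For $\varepsilon_0$ small and fixed, this bounds $d_*$ from below uniformly as $\varepsilon\to0$.
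\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:plane}}]
Suppose that a real excited state in the plane is not linearly unstable. Proposition \ref{prop:deep} gives $\mu_1\leq-4$. On the other hand (G) holds, so Proposition \ref{prop:mass} and Lemma \ref{lem:lsi}, with $a=2/3$ and $M_G=\pi e^2$, give
\[
\mu_1\geq-\tfrac43-\log\big(11e^{-1/3}\big)=-1-\log11>-4 .
\]
This contradiction proves linear instability. Orbital instability follows from Proposition \ref{prop:orb}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:high}}]
The first assertion follows from Propositions \ref{prop:deep} and \ref{prop:orb}. Case (a) reduces to it by Lemma \ref{lem:lsi}. In case (b), suppose that $u$ is not linearly unstable. Lemma \ref{lem:rad} gives $M\leq2^NM_G$. For $N\leq4$ we have $2^N\leq16<e^3\leq e^{2+4/N}$, so (a) holds with $a=0$, a contradiction. Thus $u$ is linearly unstable, and Proposition \ref{prop:orb} applies.
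\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:pow}}]
\emph{Step 1: decomposition.} The function $g_\sigma(r)=(|r|^{2\sigma}-1)/\sigma$ is nondecreasing in $\sigma$ and tends to $\log r^2$ as $\sigma\to0$. Hence, uniformly for $0<\sigma\leq1/N$,
\begin{equation}\label{eq:g}
|r\,g_\sigma(r)|\leq C\big(|r|^{1/2}+|r|^{1+2/N}\big),\qquad g_\sigma(r)\leq-1\quad\text{for }|r|\leq e^{-1}.
\end{equation}
Each $u_n$ belongs to $C^2\cap H^3$ and decays exponentially, together with its gradient \cite[Section 8.1]{Caz03}. By the maximum principle, $S_n:=\|u_n\|_\infty\geq1$. Interpolation and \eqref{eq:g} give $\|\nabla u_n\|_\infty\leq CS_n^{1+1/N}$. So $|u_n|\geq S_n/2$ on a ball of radius $cS_n^{-1/N}$, and $\|u_n\|^2\geq cS_n$. It follows that $u_n$, $\nabla u_n$ and $\Delta u_n$ are uniformly bounded.

Every unit ball centred in $E_n=\{|u_n|\geq e^{-1}\}$ therefore carries a fixed amount of mass. So $E_n$ is covered by a bounded number of balls of radius $2$ centred in $E_n$. Along a subsequence we group these balls and obtain $m\geq1$, $R_0>0$ and points $y_n^j\in E_n$, with diverging mutual distances, such that $E_n\subset\bigcup_jB(y_n^j,R_0)$. Outside these balls $-\Delta|u_n|+|u_n|\leq0$. Comparison and \eqref{eq:g} give
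\[
|u_n|+|\Delta u_n|\leq C\sum_je^{-|x-y_n^j|/2}.
\]
Now $r\,g_\sigma(r)\to r\log r^2$ locally uniformly. So, along a further subsequence, $u_n(\cdot+y_n^j)$ converges in $C^1_{\rm loc}\cap H^2_{\rm loc}$ to a real bound state $u^j$ of \eqref{eq:stat}. The exponential bound yields
\begin{equation}\label{eq:split}
u_n-\sum_ju^j(\cdot-y_n^j)\to0\quad\text{in }H^2 .
\end{equation}

\emph{Step 2: each $u^j$ satisfies \textup{(G)}.} We may translate so that $y_n^j=0$. For smooth compactly supported $P$ and $Y$, let $f_n=Pu_n+Y\cdot\nabla u_n$ and
\[
k_n=-2\nabla P\cdot\nabla u_n-(\Delta P)u_n-2\nabla Y:\nabla^2u_n-\Delta Y\cdot\nabla u_n .
\]
From $L_-u_n=0$, $L_+\nabla u_n=0$ and $L_+=L_--2\sigma_n|u_n|^{2\sigma_n}$ we get
\[
\sigma_n^{-1}L_-f_n=k_n+2|u_n|^{2\sigma_n}Y\cdot\nabla u_n,\qquad\sigma_n^{-1}L_+f_n=k_n-2|u_n|^{2\sigma_n}Pu_n .
\]
The factor $|u_n|^{2\sigma_n}$ is bounded and tends to $1$ on $\{u^j\neq0\}$, while $\nabla u^j=0$ almost everywhere on $\{u^j=0\}$. By \eqref{eq:comm}, the two functions converge in $L^2$ to $Hf$ and $(H-2)f$, where $f=Pu^j+Y\cdot\nabla u^j$ and $H$ is the operator of $u^j$. Since $A^{-1}\to1$ strongly, Lemma \ref{lem:sf} gives $Q(f)\geq0$. By a cutoff and Lemma \ref{lem:reg}, the same holds for all tame $P$ and $Y$.

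\emph{Step 3: the opposite inequality.} We drop the index $n$ for a moment. We have $L_-(x_iu)=-2\sigma\partial_iu$ and $L_+=pL_--2\sigma A$. Inserting $g=x_iu$ in \eqref{eq:Gsigma} and summing over $i$, we obtain
\[
N\|u\|^2\leq2p\sum_i\langle\partial_iu,A^{-1}\partial_iu\rangle=2p\big(\|\nabla u\|^2-\sigma\langle\Delta u,A^{-1}\Delta u\rangle\big).
\]
The Pohozaev identity for \eqref{eq:pow} reads $N\|u\|^2=(2+(2-N)\sigma)\|\nabla u\|^2$. Substituting it and dividing by $\sigma$ gives
\[
2p\,\langle\Delta u,A^{-1}\Delta u\rangle\leq(N+2)\|\nabla u\|^2 .
\]
The operators $A^{-1}$ are contractions and commute with translations, so by \eqref{eq:split} we may pass to the limit:
\[
2\sum_j\|\Delta u^j\|^2\leq(N+2)\sum_j\|\nabla u^j\|^2 .
\]
By Lemma \ref{lem:stress} and \eqref{eq:dz}, this means that $\sum_j\|u^j\|^2\,\delta(u^j)\leq0$. By Step 2 and Proposition \ref{prop:delta}, every $\delta(u^j)$ vanishes and every $u^j$ is a Gausson.
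\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:sym}}]
Otherwise there is a sequence as in Theorem \ref{thm:pow} of sign-changing solutions with $\Gamma$-invariant sets $E_n$. The points $y_n^j$ are bounded. Indeed, if $|y_n^j|\to\infty$ and $y_n^j/|y_n^j|\to e$ along a subsequence, the infinite orbit of $e$ produces arbitrarily many mutually distant points of $E_n$, contrary to Step 1.

Hence $m=1$ and, up to a sign and a subsequence, $u_n$ converges locally uniformly to a positive Gausson. For large $n$, $u_n$ is then positive on $B(y_n^1,R_0)\supset E_n$. So $g_{\sigma_n}(u_n)\leq-1$ wherever $u_n<0$. Testing \eqref{eq:pow} with the negative part of $u_n$ shows that this part vanishes, a contradiction.
\end{proof}

\end{document}
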